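\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Classification of quantum homogeneous spaces\\ with Poisson stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the isomorphism problem for the $C^*$-algebras $C(G_q/K_q)$, where $q\in(0,1)$ is fixed, $G$ is a simply connected compact semisimple Lie group, and $K$ is a closed Poisson--Lie subgroup. Apart from tensor factors which are quantum flag manifolds, such an algebra contains exactly the same information as a complex flag variety together with a subgroup of its Picard group. The algebras are told apart by Fredholm indices attached to the edges of the Bruhat order, and the exceptional isomorphisms are constructed by way of graphs with unitriangular adjacency matrices.
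\end{abstract}

\section{Introduction}
Building on work of Soibelman \cite{So} and of Stokman and Dijkhuizen \cite{SD}, Neshveyev and Tuset \cite{NT} gave a uniform description of the \emph{quantum homogeneous spaces} $C(G_q/K_q)$ with $K$ a closed Poisson--Lie subgroup of $G$. The family contains the odd quantum spheres and the quantum flag manifolds, complex Stiefel manifolds, and Aloff--Wallach spaces. Each member is specified by a Dynkin diagram $\Gamma$, a set $S$ of nodes, and a group $X$ of weights. In geometric terms this is a flag variety $Y$ and a subgroup $X$ of $\operatorname{Pic}(Y)$. One would like to know how much of this the $C^*$-algebra remembers. Its $K$-groups are of limited use, since by \cite{NT} they are those of the manifold $G/K$.

Answers are known for parts of the family. Hong and Szyma\'nski \cite{HS1,HS2} identified quantum spheres, projective spaces, and lens spaces with graph algebras, and for such algebras Eilers, Restorff, Ruiz, and S\o rensen \cite{ERRS} expressed stable isomorphism in terms of triangular integer matrices. Saurabh \cite{Sa} showed that the quantum quaternion spheres are isomorphic to ordinary quantum spheres. By work of Brzezi\'nski, Kr\"ahmer, \'O Buachalla, and Strung (see the account in \cite{RZ}), a quantum flag manifold is the algebra of an amplified graph built from the Weyl group. Giselsson proved that $C(G_q)$ does not depend on $q$ \cite{Gi1} and that $C(SU_q(3))$ is the algebra of a $2$-graph \cite{Gi2}, and Matassa and Yuncken \cite{MY} found higher-rank graph algebras in the limit $q=0$. To our knowledge the general isomorphism problem has remained open, and the purpose of this paper is to solve it.

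The answer is simplest when $X$ is non-trivial on every simple factor. For two such spaces we shall see that the following are equivalent.
\begin{itemize}
\item The two $C^*$-algebras are isomorphic.
\item The two $C^*$-algebras are stably isomorphic.
\item There is an isomorphism of complex varieties $Y\cong Y'$ carrying $X$ onto $X'$.
\end{itemize}
On a factor where $X$ is trivial, only the Bruhat order is remembered.

Section 2 fixes notation, states the results we quote, and constructs our invariant. In Section 3 we recover $(\Gamma,S,X)$ from the invariant up to a short list of moves, and in Section 4 we show that each move is realised by an isomorphism.

These two halves are put together in Theorem \ref{main}, which is the main result. Its most notable special cases are the isomorphisms between the quantisations of $Spin(2n+1)/SU(n)$ and $Spin(2n+2)/SU(n+1)$, and between those of $G_2/SU(2)$ and $Spin(7)/Spin(5)$ (Theorem \ref{sufficient}).

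\section{Preliminaries}
In this section we introduce the algebras and the equivalence relation which will classify them. The number $q\in(0,1)$ is fixed, and $\K$ denotes the compact operators.

\subsection{Lie theoretic notation}
Let $\Gamma$ be a Dynkin diagram, not necessarily connected. We write $G$ for the corresponding simply connected compact group, $T$ for its maximal torus, and $W$ for its Weyl group. The simple roots, simple reflections, and fundamental weights are $\alpha_i$, $s_i$, and $\omega_i$. A coroot $\gamma^\vee$ is also regarded as a loop $\T\to T$.

\begin{definition}
A \emph{datum} is a triple $D=(\Gamma,S,X)$, where $S$ is a set of nodes containing no whole component of $\Gamma$, and $X$ is a subgroup of $\Z^F=\bigoplus_{i\in F}\Z\omega_i$. Here $F$ is the complement of $S$, and its elements are called \emph{marked}. A component of $\Gamma$ is a \emph{flag component} if all elements of $X$ have coordinate zero at all its marked nodes.
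\end{definition}

A connected diagram whose only marked node is $i$ is written $(\Gamma,i)$, in Bourbaki's numbering. The dual $\hat X$ is a quotient torus of $T$, with $H_1(\hat X)=X^*=\operatorname{Hom}(X,\Z)$. The \emph{content} of $c\in X^*$ is the integer $d\ge0$ with $c(X)=d\Z$. It is preserved by isomorphisms $X^*\to X'^*$.

Let $W^S=\{w\in W\mid w\alpha_k>0\text{ for all }k\in S\}$. Under the Bruhat order this poset is graded by the length $\ell$, and its atoms are the $s_i$ with $i\in F$. We write $v\lessdot w$ if $w$ covers $v$, and $\supp w$ for the set of letters in a reduced word for $w$. See \cite{BB} for the standard facts on Coxeter groups.

\begin{definition}
If $v\lessdot w$ in $W^S$, then $w=vs_\gamma$ for a unique positive root $\gamma$. We call $\gamma$ the \emph{root} of the cover and $c(v,w)=\gamma^\vee|_X\in X^*$ its \emph{label}.
\end{definition}

\subsection{The algebras}
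Let $K\subseteq G$ be generated by the annihilator of $X$ in $T$ and the connected semisimple subgroup with simple roots $S$. We put
\[
A_D=C(G_q/K_q),
\]
where in each component the short roots have deformation parameter $q$. Once simple factors contained in $K$ are discarded, every closed Poisson--Lie subgroup is of this form \cite[Section 2]{NT}. The algebra of $(\Gamma,S,\Z^F)$ is the tensor product of the algebras of the components. The torus $\T^F$ acts on it by right translation, and $A_D$ is the fixed point algebra of the annihilator of $X$.

Tensor products of representations of $C(G_q)$ are formed using the comultiplication, and $t\in T$ defines a character $\pi_t$. Put $\rho=\sum_{i\in F}\omega_i$. For $v\in W^S$ let $x_v=z_v^*z_v\in A_D$, where $z_v$ is the matrix coefficient between unit vectors of weights $v\rho$ and $\rho$ in the irreducible module of highest weight $\rho$. The following collects what we need from \cite{So,SD} and \cite[Sections 2--4]{NT}.

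\begin{theorem}\label{facts}
\begin{enumerate}
\item[(a)] For each node $i$ there is a representation $\pi_i$ of $C(G_q)$, factoring through the $i$th copy of quantum $SU(2)$, whose image is the Toeplitz algebra $\mathcal T$. Its symbol at $u\in\T$ is $\pi_{\alpha_i^\vee(u)}$. Moreover $\pi_t\otimes\pi_i\cong\pi_i\otimes\pi_{s_i(t)}$ by unitaries which are strongly continuous in $t$.
\item[(b)] For a reduced word $w=s_{i_1}\cdots s_{i_n}$, the representation $\pi_w=\pi_{i_1}\otimes\dots\otimes\pi_{i_n}$ on $H_w=\ell^2(\mathbb N)^{\otimes n}$ depends, up to equivalence, only on $w$. On $A_D$, the representation $\pi_{w,t}=\pi_w\otimes\pi_t$ is a multiple of $\pi_{w',t}$, where $w'\in W^S$ is the shortest element of $wW_S$.
\item[(c)] The $\pi_{w,t}$ with $(w,t)\in W^S\times\hat X$ list the irreducible representations of $A_D$ without repetition. If $J_m$ is the common kernel of those with $\ell(w)<m$, they induce an isomorphism $J_m/J_{m+1}\cong\bigoplus_{\ell(w)=m}C(\hat X,\K(H_w))$.
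\item[(d)] We have $\pi_{v,t}(x_v)\neq0$, and $\pi_{w,t}(x_v)=0$ unless $v\le w$.
\end{enumerate}
\end{theorem}

In (a), an operator with symbol $u\mapsto u$ has Fredholm index $1$. The opposite convention would change the sign of every index below and affect nothing else.

We call $\{w\}\times\hat X$ a \emph{stratum} of the spectrum. By (d), the strata indexed by an upper set $U\subseteq W^S$ form an open set, whose ideal $I_U$ is generated by the $x_v$ with $v\in U$. Evaluating symbols at $1$ shows that $\ker\pi_{w,t}\subseteq\ker\pi_{v,t}$ for $v\le w$.

The link to the classical spaces is the next result \cite[Sections 1 and 6]{NT}.

\begin{theorem}[Neshveyev and Tuset]\label{field}
The algebras $C(G_r/K_r)$, $r\in[q,1]$, form a continuous field, compatible with the torus action, in which the $x_v$ are continuous sections. Evaluation of sections at any $r$ is a $KK$-equivalence.
\end{theorem}

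\subsection{Equivalence of data}
\begin{definition}\label{moves}
We write $D\sim D'$ if the two data are connected by the following moves and their inverses. In each move $X$ is carried along by the bijection of marked nodes.
\begin{enumerate}
\item[(1)] Apply an isomorphism of Dynkin diagrams.
\item[(2)] Reverse the arrow in a flag component.
\item[(3)] Replace a component $(C_n,1)$ by $(A_{2n-1},1)$, a component $(B_n,n)$ by $(D_{n+1},n+1)$, or a component $(G_2,1)$ by $(B_3,1)$. Here $n\geq2$.
\end{enumerate}
A datum is \emph{reduced} if move (3) cannot be applied to it.
\end{definition}

The Coxeter graph of $\Gamma$ is obtained by forgetting the arrows. How much of it can be read off from the poset $W^S$ was determined in \cite[Theorems 1 and 2]{Co}.

\begin{theorem}[Coulembier]\label{coulembier}
Let $\Gamma,\Gamma'$ be connected, each with at least one marked node, and suppose that $W^S\cong W'^{S'}$ as posets. Then either some isomorphism of Coxeter graphs carries $S$ onto $S'$, or, up to diagram isomorphism, the two marked diagrams occur in one and the same of the lists
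\begin{itemize}
\item $(A_{2n-1},1),(B_n,1),(C_n,1)$ with $n\ge2$, together with $(G_2,1),(G_2,2)$ when $n=3$;
\item $(B_n,n),(C_n,n),(D_{n+1},n+1)$ with $n\ge3$.
\end{itemize}
\end{theorem}

\subsection{Invariants}
For a cover $v\lessdot w$ the two strata form a locally closed set, so they give a subquotient $E$ of $A_D$ and an extension
\begin{equation}\label{ext}
0\to C(\hat X,\K(H_w))\to E\to C(\hat X,\K(H_v))\to0.
\end{equation}
Its index map, followed by the rank, assigns an integer $\operatorname{ind}(y)$ to each $K_1$-class $y$ of the quotient. These integers take the place of the entries next to the diagonal in the matrices of \cite{ERRS}.

\begin{lemma}\label{index}
If $\gamma$ is the root of $v\lessdot w$, then $\operatorname{ind}(y)$ is the winding number of $y$ along the loop $\gamma^\vee$.
\end{lemma}
\begin{proof}
Fix a reduced word $i_1\cdots i_n$ for $w$. There is exactly one position $k$ whose deletion gives a word for $v$, and $\gamma=s_{i_n}\cdots s_{i_{k+1}}\alpha_{i_k}$.

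We first show that $\pi_{j_1}\otimes\dots\otimes\pi_{j_m}\otimes\pi_t$ vanishes on $I_{\ge v}$ whenever $m\le n-1$ and $j_1\cdots j_m$ is not a reduced word for $v$. For reduced words this follows from Theorem \ref{facts}(b). Any other word can be changed by braid moves into one containing two adjacent letters $ii$. Now $\pi_i\otimes\pi_i$ factors through the $i$th quantum $SU(2)$, so it is weakly contained in the family $\pi_i\otimes\pi_{t'}$, $t'\in T$. After moving $\pi_{t'}$ to the right we are left with a shorter word, and induction on $m$ applies.

Consequently, for $a\in I_{\ge v}$ the symbol of $\pi_w(a)\in\mathcal T^{\otimes n}$ vanishes in every position other than $k$. That is,
\[
\pi_w(I_{\ge v})\subseteq\K^{\otimes(k-1)}\otimes\mathcal T\otimes\K^{\otimes(n-k)}.
\]
By Theorem \ref{facts}(a), the symbol in position $k$ at $u$ is conjugate to $\pi_{v,\gamma^\vee(u)}$ by a strongly continuous family of unitaries. Thus $\pi_w$ maps \eqref{ext} to the Toeplitz extension tensored with $\K(H_v)$. On the ideals it is a point evaluation, and on the quotients it is, up to an inner automorphism, the pullback along $\gamma^\vee$. The lemma follows from naturality of the index map.
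\end{proof}

This turns a stable isomorphism into an isomorphism of labelled posets.

\begin{theorem}\label{invariant}
Suppose that $A_D\otimes\K\cong A_{D'}\otimes\K$. Then there are a poset isomorphism $\phi\colon W^S\to W'^{S'}$ and group isomorphisms $h_v\colon X^*\to X'^*$, $v\in W^S$, such that
\[
h_v(c(v,w))=c'(\phi v,\phi w)\qquad\text{whenever }v\lessdot w.
\]
The bijection $F\to F'$ which $\phi$ induces on atoms carries $X$ onto $X'$.
\end{theorem}
\begin{proof}
The closure of a point $(w,t)$ meets every stratum below $w$ and contains no other points apart from $(w,t)$ itself. Hence $\ell(w)$ is the length of the longest chain of primitive ideals above $\ker\pi_{w,t}$, and the strata are the connected components of the level sets of this function. The homeomorphism of spectra therefore maps strata to strata, and this gives $\phi$.

Let $h_v$ be induced on $H_1$ by the homeomorphism between the strata of $v$ and $\phi v$. The stabilised extensions \eqref{ext} for $(v,w)$ and $(\phi v,\phi w)$ are isomorphic. The isomorphism of their ideals preserves ranks. The isomorphism of their quotients preserves winding numbers along corresponding loops, because every $C(\T)$-linear automorphism of $C(\T,\K)$ is implemented by a unitary multiplier. Winding numbers separate the classes in $H_1(\hat X')$, so Lemma \ref{index} gives the formula.

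Finally, $c(e,s_i)$ is the $i$th coordinate function on $X$. Thus the transpose of $h_e$ is an isomorphism $X'\to X$ which merely renames coordinates according to $\phi$.
\end{proof}

\section{The general case}
The goal of this section is Theorem \ref{necessary}, which says that the labelled poset determines a reduced datum up to equivalence. Theorem \ref{coulembier} alone does not suffice, for two reasons. It says nothing about arrows, and its isomorphism need not agree with $\phi$ on the marked nodes, so it need not preserve $X$. We deal with the second point first.

Throughout, $\phi\colon W^S\to W'^{S'}$ is a poset isomorphism, and we use the same letter for the bijection $F\to F'$. For $F_0\subseteq F$ let $W^S(F_0)$ consist of the elements lying above no atom outside $F_0$. This is the poset belonging to the subdiagram on $S\cup F_0$, and $\phi$ maps it onto $W'^{S'}(\phi F_0)$. A path $k_0,\dots,k_r$ in $\Gamma$ with $k_0$ marked gives an element $s_{k_r}\cdots s_{k_0}$ of $W^S$, which we call a \emph{path element}.

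\begin{lemma}\label{adjacent}
Let $a\in W^S$ and $j\in F\setminus\supp a$, and let $n_j(a)$ be the number of covers of $a$ in $W^S$ which lie above $s_j$. Each of these covers arises by inserting $j$ into a reduced word for $a$. We have $n_j(a)\ge2$ if and only if $j$ is adjacent to a node of $\supp a$.
\end{lemma}
\begin{proof}
The first claim follows from the subword property, and it gives $n_j(a)\le1$ when $j$ is not adjacent to $\supp a$. For $k\in S$ the root $a\alpha_k$ is positive and different from $\alpha_j$, and $a\alpha_j$ is positive. Hence $s_ja$ and $as_j$ both lie in $W^S$, and they cover $a$. They are equal only if $a$ fixes $\alpha_j$. As $-\alpha_j$ is dominant for the subsystem on $\supp a$, this forces every simple root in $\supp a$ to be orthogonal to $\alpha_j$.
\end{proof}

Call distinct marked nodes $i,j$ \emph{consecutive} if they are joined by a path with interior in $S$. By the lemma, this happens exactly when $n_j(a)\ge2$ for some $a\in W^S(\{i\})$. So $\phi$ preserves this relation. In particular, it matches the components of $\Gamma$ with those of $\Gamma'$ and restricts to isomorphisms between their posets.

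\begin{lemma}\label{coxeter}
If $\Gamma$ and $\Gamma'$ are connected and $|F|\ge2$, then $\phi\colon F\to F'$ extends to an isomorphism of Coxeter graphs.
\end{lemma}
\begin{proof}
By Theorem \ref{coulembier} the two marked Coxeter graphs are abstractly isomorphic.

First, suppose that they are simply laced. If the interval $[e,w]$ of $W^S$ is a chain, then $w$ has only one reduced word, since all suffixes of reduced words for $w$ lie in this interval. Such a word admits no commutation and no braid move, so it is a path in the tree $\Gamma$, and it contains at most one marked node. Conversely, a path element with only one marked node has exactly its suffixes below it. Hence the elements $w\ge s_i$ for which $[e,w]$ is a chain form a copy of the component $\Gamma_i$ of $S\cup\{i\}$ containing $i$, viewed as a tree with root $i$. By Lemma \ref{adjacent}, a marked node $j$ consecutive to $i$ is attached to $\Gamma_i$ at the least such $w$ with $n_j(w)\ge2$.

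It follows that $\phi$ induces isomorphisms $\psi_i\colon\Gamma_i\to\Gamma'_{\phi i}$ of rooted trees which respect the places where other marked nodes are attached. Order $F$, and order $F'$ accordingly. On each component of $S$ use $\psi_i$, where $i$ is the first marked node adjacent to that component. Together with $\phi$ on $F$, this defines a graph isomorphism.

Second, suppose that there is a multiple edge. Then both graphs are paths, and we identify them as marked Coxeter graphs. As $\phi$ preserves consecutive nodes, it either fixes $F$ pointwise or reverses its order. We are done unless $\phi$ reverses the order and the reflection of the path is not an automorphism of the marked Coxeter graph. We rule this out, noting that the type must then be $F_4$ or $B_n$ with $n\ge3$.

In type $F_4$ we may assume that $F$ is $\{1,2\}$, $\{1,3\}$, $\{1,2,3\}$, or $\{1,2,4\}$. For the first and the last marked node $i$, the sizes of $W^S(\{i\})$ are respectively $(2,8)$, $(3,12)$, $(2,3)$, and $(2,3)$. So these nodes cannot be interchanged.

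In type $B_n$ with $|F|\ge3$, the first two marked nodes give a poset of type $A$ and the last two give one of type $B$. These are not isomorphic, by Theorem \ref{coulembier}. So let $F=\{i,j\}$ with $i<j$. The poset $W^S(\{i\})$ is of type $A$ and has $\binom ji$ elements.
\begin{itemize}
\item If $j>i+1$, then by Theorem \ref{coulembier} the poset $W^S(\{j\})$ is isomorphic to one of type $A$ only when $(i,j)=(n-2,n)$. It then has $4\ne\binom n2$ elements.
\item If $j=i+1=n$, the two sizes are $n$ and $2$.
\item If $j=i+1<n$, every $a\in W^S(\{i\})$ has a single reduced word, with $i$ occurring at most once, so $n_j(a)\le2$. On the other hand, $b=s_js_{j+1}\cdots s_n\cdots s_{j+1}s_j$ has $n_i(b)=3$. Indeed, $i$ may be inserted before, between, or after the two letters $j$. The three resulting words admit only commutation moves, no two of them are related by such moves, and after such moves they still end in a marked letter.
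\end{itemize}
In no case can $\phi$ interchange $i$ and $j$.
\end{proof}

We now bring in the labels to see the arrows.

\begin{lemma}\label{arrows}
Let $\phi$ and $h_v$ be as in Theorem \ref{invariant}. Let $\psi$ be an isomorphism of Coxeter graphs between corresponding components which agrees with $\phi$ on marked nodes. If these are not flag components, then $\psi$ is an isomorphism of Dynkin diagrams.
\end{lemma}
\begin{proof}
Suppose that $\psi$ reverses the arrow on the edge $\{i,j\}$. Identify the nodes of the two components by $\psi$ and identify $X$ with $X'$. Put $a_k=\alpha_k^\vee|_X$, so that $a_k=0$ for $k\in S$.

Assume first that $a_i$ and $a_j$ are both non-zero. The two covers of $s_i$ lying above $s_j$ have labels $a_j$ and $a_j+\kappa a_i$, where $\kappa=-\langle\alpha_i,\alpha_j^\vee\rangle$. Taking the difference, we get $h_{s_i}(\kappa a_i)=\pm\kappa'a_i$. Comparing contents gives $\kappa=\kappa'$, a contradiction.

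Otherwise, choose a node $m$ with $a_m\neq0$ as close to the multiple edge as possible. Let $\Delta$ be the component of $\{m\}\cup\{k\mid a_k=0\}$ containing $m$. It contains both $i$ and $j$. Consider a cover in $W^S(\Delta\cap F)$ with root $\gamma$, and let $n(\gamma)\ge0$ be the coefficient of $\alpha_m$ in $\gamma$. Its label is
\[
n(\gamma)\frac{|\alpha_m|^2}{|\gamma|^2}\,a_m.
\]
Reversing the arrow interchanges roots and coroots, so the cover corresponding to it under $\psi$ has label $n(\gamma)a_m$. The sum of the contents of all labels in $W^S(\Delta\cap F)$ is preserved by $\phi$. Hence
\[
\sum n(\gamma)\left(\frac{|\alpha_m|^2}{|\gamma|^2}-1\right)=0,
\]
the sum being over all covers. There are only two root lengths, so all non-zero terms have the same sign. Let $m=k_0,\dots,k_r$ be the path to the nearest node of the other length. It lies in $\Delta$, and its path element covers $s_{k_{r-1}}\cdots s_{k_0}$ with root $\gamma=s_{k_0}\cdots s_{k_{r-1}}\alpha_{k_r}$. This root has $n(\gamma)>0$ and $|\gamma|\ne|\alpha_m|$, so the sum is not zero.
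\end{proof}

Only the coincidences in Theorem \ref{coulembier} are left to consider.

\begin{theorem}\label{necessary}
If $D$ and $D'$ are reduced and $A_D\otimes\K\cong A_{D'}\otimes\K$, then $D\sim D'$.
\end{theorem}
\begin{proof}
Take $\phi$ from Theorem \ref{invariant}. Since it carries $X$ onto $X'$, it suffices to connect corresponding components by moves which agree with $\phi$ on the marked nodes. Suppose that $\phi$ extends to an isomorphism of their Coxeter graphs. Then moves (1) and (2) do this for flag components, and move (1) does it for the others by Lemma \ref{arrows}.

If $\phi$ does not extend, then by Lemma \ref{coxeter} the components have a single marked node $m$ and lie in the same list of Theorem \ref{coulembier}. For flag components, all members of a list are connected by moves. For the other components, comparing contents shows that the largest value of $\langle\omega_m,\gamma^\vee\rangle$ over all covers is the same on both sides. This value is
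\[
\begin{array}{ll}
1&\text{for }(A_{2n-1},1)\text{ and }(D_{n+1},n+1),\\
2&\text{for }(B_n,1)\text{ and }(C_n,n),\\
3&\text{for }(G_2,2).
\end{array}
\]
Indeed, these are the coefficients of $\alpha_m^\vee$ in the highest coroot, and the values $2$ and $3$ are attained at the last cover used in the proof of Lemma \ref{arrows}. No other members of the lists occur in reduced data, and within one list the values are distinct. So the marked diagrams are isomorphic after all.
\end{proof}

\section{The case of exceptional isomorphisms}
It remains to realise moves (2) and (3). The first only requires the ordered $K_0$-group of a quantum flag manifold. For the second we also keep track of the action of a line bundle on this group.

Put $B=A_{(\Gamma,S,0)}$. By Theorem \ref{facts} it has a finite composition series with factors $\K(H_w)$, so it is an AF algebra. In particular, projections lift from quotients, and projections with the same class are equivalent. For an upper set $U$ we write $K_0(U)\subseteq K_0(B)$ for the $K_0$-group of the ideal $I_U$ of $B$.

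\begin{definition}
A \emph{triangular basis} is a family of classes $f_v\in K_0(\ge v)$, $v\in W^S$, such that $\pi_v$ maps $f_v$ to the class of a rank one projection in $\K(H_v)$.
\end{definition}

For any such family, the $f_v$ with $v\in U$ form a basis of $K_0(U)$.

\begin{lemma}\label{cone}
A class $\sum n_vf_v$ is positive if and only if $n_v>0$ for every minimal element $v$ of its support.
\end{lemma}
\begin{proof}
Let $U$ be the upper set generated by the support. A projection representing the class vanishes modulo $I_U$, and for $v$ minimal $n_v$ is its rank under $\pi_v$. This proves necessity.

For sufficiency, lift a rank one projection in $\K(H_v)$ to a projection $p\in I_{\ge v}$. It is enough to show that $[p]-y\ge0$ for all $y\in K_0(>v)$. For $w>v$ the projection $\pi_w(p)$ has infinite rank, because $\pi_v$ factors through $\pi_w(B)/\K(H_w)$. So $p$ has subprojections in $I_{\ge w}$ of any prescribed rank under $\pi_w$, and this remains true after some of them have been removed from $p$. Fix a triangular basis consisting of classes of projections. Going through the $w>v$ in order of increasing length, we can remove subprojections until their total class $y'$ is at least $y$ in every coordinate. Then $[p]-y=([p]-y')+(y'-y)\ge0$.
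\end{proof}

We may choose $f_e=[1]$, so Elliott's theorem \cite{El} gives the following. Compare the amplified graph description mentioned in the introduction.

\begin{corollary}\label{flags}
Up to isomorphism, $B$ depends only on the poset $W^S$.
\end{corollary}

Now let $\lambda\in\Z^F$ have all coordinates positive, and put $A=A_{(\Gamma,S,\Z\lambda)}$. The circle acts on $A$ with fixed point algebra $B$, and we give degree one to the spectral subspace $A_1$ of weight $-\lambda$. The coefficients $z_1,\dots,z_d$ in the highest weight column of the module of highest weight $\lambda$ satisfy $\sum z_j^*z_j=1$ and $\sum b_jz_jz_j^*=1$ for suitable $b_j>0$. Hence every projection over $B$ is both the range and the source projection of partial isometries with entries in $A_1$, and
\[
\tau[ss^*]=[s^*s]
\]
for such partial isometries $s$ defines an automorphism $\tau$ of $K_0(B)$. Conversely, by cancellation, any two projections $p,p'$ with $\tau[p]=[p']$ are of the form $ss^*,s^*s$. Since $\tau$ preserves each $K_0(U)$ and ranks under $\pi_v$, in a triangular basis we have
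\[
\tau f_v=\sum_{w\ge v}M_{vw}f_w,\qquad M_{vv}=1.
\]

\begin{lemma}\label{matrix}
If $v\lessdot w$ has root $\gamma$, then $M_{vw}=\langle\lambda,\gamma^\vee\rangle>0$. The triangular basis can be chosen so that all entries of $M$ are non-negative.
\end{lemma}
\begin{proof}
We work in matrices over the subquotient \eqref{ext}. There $f_v$ and $\tau f_v$ are represented by invariant projections $p$ and $p'$, one dominating the other, whose difference lies in the ideal and has rank $|M_{vw}|$. Take $s$ of degree one with $ss^*=p$ and $s^*s=p'$. Under $\pi_w$ the element $s+1-\max(p,p')$ has Fredholm index $-M_{vw}$. Its image in the quotient is a unitary whose determinant is a constant times the character $-\lambda$. Lemma \ref{index} now gives the formula. The value is positive because $\gamma$ is not supported on $S$.

For the second claim we treat the columns $u$ in order of increasing length. Replace $f_v$ by $f_v-Nf_u$ for all $v<u$. This affects only the columns $\ge u$, and it adds $N\sum_{v<w<u}M_{vw}$ to $M_{vu}$. The terms of this sum are already non-negative, and one of them is positive unless $v\lessdot u$. So a large $N$ makes column $u$ non-negative.
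\end{proof}

Fix such a basis, and let $E_M$ be the graph with $M_{vw}$ edges from $v$ to $w$. Recall that $C^*(E_M)$ is universal for orthogonal projections $p_v$ and partial isometries $s_\epsilon$ such that $s_\epsilon^*s_\epsilon=p_w$ if $\epsilon$ ends at $w$, and $p_v$ is the sum of the $s_\epsilon s_\epsilon^*$ over the edges leaving $v$. By Lemma \ref{cone} we can choose orthogonal projections $p_v\in M_N(B)$ with classes $f_v$. Then $p_v$ has entries in $I_{\geq v}$, and $P=\sum p_v$ is full.

Finding the partial isometries from $K$-theory is the lifting argument of \cite{Ar,Va}. The point of the next theorem is that they can be made to generate.

\begin{theorem}\label{graph}
There is an isomorphism $C^*(E_M)\to PM_N(A)P$ which is equivariant for the gauge action and sends the vertex projections to the $p_v$.
\end{theorem}
\begin{proof}
The relation $\tau f_v=\sum M_{vw}f_w$ provides a row $s=(s_\epsilon)$ of degree one, indexed by the edges leaving $v$, with $ss^*=p_v$ and $s^*s=\bigoplus_wp_w^{\oplus M_{vw}}$. These elements satisfy the defining relations of $C^*(E_M)$, and they continue to do so if the row is multiplied on the left by a unitary $u\in p_vM_N(B)p_v$. Write $l_v$ for the element belonging to the loop at $v$.

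Call an isometry \emph{pure} if the powers of its adjoint tend strongly to zero. We first arrange that $\pi_w(l_v)$ is a pure isometry of the range of $\pi_w(p_v)$ whenever $v<w$. For fixed $v<w$, the unitaries $u$ for which $\pi_w(ul_v)$ is pure form a $G_\delta$ set. By Baire's theorem it suffices to show that this set is dense.

Let $V=\pi_w(u_0l_v)$ for some unitary $u_0$. There is a cover $v\lessdot v'\le w$, and an edge from $v$ to $v'$ has non-zero image under $\pi_w$, so the isometry $V$ is not unitary. By the Wold decomposition, $V$ is the direct sum of a unilateral shift, a unitary, and a pure isometry. By Voiculescu's theorem \cite{Vo}, the sum of the first two differs from a unilateral shift by a compact operator of arbitrarily small norm. Hence there is a pure isometry $V'$ with $V'-V$ compact and small. The unitary part of the invertible operator
\[
V'V^*+(1-V'V'^*)(1-VV^*)
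\]
has the form $e^{ih}$ with $h$ self-adjoint, compact, and small, and $e^{ih}V=V'$. As $\pi_w(B)$ contains the compact operators, $h$ lifts to a small self-adjoint element of $p_vM_N(B)p_v$. This proves density.

The resulting homomorphism is equivariant and non-zero on the vertex projections, so it is injective by the gauge-invariant uniqueness theorem \cite{BPRS}. To see that it is onto, fix $w$. Let $H$ be the range of $\pi_w(P)$, and let $\xi$ span the range of $\pi_w(p_w)$. Let $H_0$ be the closed span of the vectors $\pi_w(s_\mu)\xi$ over all paths $\mu$ ending at $w$. For $v<w$, purity gives
\[
\pi_w(p_v)H=\bigoplus_{n\ge0}\bigoplus_\epsilon\pi_w(l_v^ns_\epsilon)H,
\]
where $\epsilon$ runs over the edges leaving $v$ other than the loop. Also $\pi_w(p_v)=0$ unless $v\le w$. Downward induction on $v$ therefore shows that $\pi_w(p_v)H\subseteq H_0$, so $H_0=H$.

Now consider the elements $s_\mu l_w^ns_\nu^*$, for paths $\mu,\nu$ ending at $w$, and their adjoints. They have entries in $I_{\ge w}$. On the stratum of $w$ they give, up to scalars, all products of a character of $\T$ with the rank one operator formed from $\pi_w(s_\mu)\xi$ and $\pi_w(s_\nu)\xi$. These span a dense subspace of $C(\T,\K(H))$. So the image of the homomorphism maps onto every factor of the composition series in Theorem \ref{facts}(c), and hence is everything.
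\end{proof}

Let $A'$, $B'$, and $\tau'$ come from a second datum of the same kind.

\begin{corollary}\label{unique}
Suppose that there are a poset isomorphism $\phi\colon W^S\to W'^{S'}$ and a group isomorphism $\theta\colon K_0(B)\to K_0(B')$ with $\theta[1]=[1]$, $\theta\tau=\tau'\theta$, and $\theta K_0(U)=K_0(\phi U)$ for all upper sets $U$. Then $A$ and $A'$ are equivariantly isomorphic.
\end{corollary}
\begin{proof}
Up to signs, the $\theta f_v$ form a triangular basis. The sign at $e$ is positive as $\theta[1]=[1]$. The signs at the two ends of a cover agree, since the corresponding matrix entry is positive on both sides by Lemma \ref{matrix}. So $(\theta f_v)$ is a triangular basis, with the same matrix $M$. Theorem \ref{graph} gives an equivariant isomorph-ism $PM_N(A)P\to P'M_{N'}(A')P'$ which induces $\theta$ on the fixed point algebras. As $P$ is full, $1_B$ is equivalent over $B$ to a projection in a matrix algebra over $PM_N(B)P$. The image of this projection has class $[1_{B'}]$ and is thus equivalent over $B'$ to $1_{B'}$. Passing to the corresponding corners finishes the proof.
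\end{proof}

The hypotheses can be checked on the flag variety $Y$ of $(\Gamma,S)$. Let $Y_U$ be the union of the Schubert cells indexed by the complement of $U$.

\begin{lemma}\label{classical}
There is an isomorphism $K_0(B)\to K^0(Y)$ which preserves $[1]$, turns $\tau$ into multiplication by the line bundle $\mathcal L_\lambda^{\pm1}$, and maps $K_0(U)$ onto the kernel of $K^0(Y)\to K^0(Y_U)$. The sign does not depend on the datum.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the section algebra of the field in Theorem \ref{field} with fibres $B_q=B$ and $B_1=C(Y)$. Evaluation identifies $K_0(\mathcal B)$ with every $K_0(B_r)$. The degree one sections of the field of $A$ form a bimodule over $\mathcal B$ which is full on both sides, since this holds in each fibre. So $\tau$ is defined on $K_0(\mathcal B)$ and commutes with evaluation. At $r=1$ the bimodule consists of the sections of the stated line bundle.

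Divide $\mathcal B$ by the ideal generated by the sections $x_v$, $v\in U$. The quotient is a $C([q,1])$-algebra. Its fibre is $B_r/I_U$ for $r<1$ and $C(Y_U)$ for $r=1$, because the classical $x_v$ has no zero on the cell of $v$ and vanishes on the cell of $w$ unless $v\le w$. Let $N_r\subseteq K_0(\mathcal B)$ be the kernel of the map to $K_0$ of this fibre. For every $r$ it is a direct summand of rank $|U|$; at $r=1$ this is because all cells have even dimension. A fibre is the inductive limit of the restrictions to its closed neighbourhoods, so $N_r\subseteq N_{r'}$ for $r'$ close to $r$. Nested direct summands of equal rank coincide. Thus $N_r$ is locally constant, and $N_q=N_1$.
\end{proof}

\begin{theorem}\label{sufficient}
If $D\sim D'$, then $A_D\cong A_{D'}$.
\end{theorem}
\begin{proof}
Move (1) comes from an isomorphism of quantum groups. A flag component splits off as a tensor factor of $A_D$, so move (2) is covered by Corollary \ref{flags}.

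For move (3) we use the inclusions
\[
Sp(n)\subset SU(2n),\qquad Spin(2n+1)\subset Spin(2n+2),\qquad G_2\subset Spin(7).
\]
In each case the smaller group acts transitively on the relevant flag variety of the larger one \cite{On}. This variety is projective space, a spinor variety, or the five-dimensional quadric. So the two marked diagrams have the same $Y$, and in both of them the fundamental weight gives the ample generator of $\operatorname{Pic}(Y)$. Choose Borel subgroups of the complexified groups with one contained in the other. Each has exactly $\chi(Y)$ orbits on $Y$, so the two decompositions into Schubert cells agree.

By Lemma \ref{classical} and Corollary \ref{unique}, the two components, each with $X=\Z\omega$, have equivariantly isomorphic algebras. Tensor this isomorphism with the identity on the other components, and take fixed points for the annihilator of $X$ in $\T^F$.
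\end{proof}

\section{Concluding remarks}
Sections 3 and 4 together give the classification.

\begin{theorem}\label{main}
Let $q\in(0,1)$, and let $D$ and $D'$ be data. Then
\[
A_D\cong A_{D'}\iff A_D\otimes\K\cong A_{D'}\otimes\K\iff D\sim D'.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{sufficient}, equivalent data give isomorphic algebras. Conversely, suppose that the algebras are stably isomorphic. Using move (3) and Theorem \ref{sufficient} we may assume that both data are reduced, and then Theorem \ref{necessary} applies.
\end{proof}

The formulation in the introduction follows from a theorem of Demazure \cite{De}: for a reduced datum, the identity component of $\operatorname{Aut}(Y)$ is the complex adjoint group of $\Gamma$.

\begin{corollary}
If $D$ and $D'$ have no flag components, then $A_D\cong A_{D'}$ if and only if there is an isomorphism of complex varieties $Y\cong Y'$ carrying $X\subseteq\operatorname{Pic}(Y)$ onto $X'\subseteq\operatorname{Pic}(Y')$.
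\end{corollary}
\begin{proof}
Moves (1) and (3) preserve the pair $(Y,X)$, and move (2) is not available. Conversely, for reduced data an isomorphism $Y\cong Y'$ identifies the adjoint groups and their point stabilisers. It therefore induces an isomorphism of marked Dynkin diagrams which is compatible with $\operatorname{Pic}(Y)=\Z^F$.
\end{proof}

The algebra thus sees considerably more than the homogeneous manifold $G/K$. For integers $k,l,m$ with sum zero and greatest common divisor one, the circle $\operatorname{diag}(z^k,z^l,z^m)$ in $SU(3)$ has $X=\Z(m\omega_1+k\omega_2)$, and we obtain the following.

\begin{corollary}
The quantum Aloff--Wallach spaces with parameters $(k,l,m)$ and $(k',l',m')$ are isomorphic if and only if $(k',l',m')$ equals $\pm(k,l,m)$ or $\pm(m,l,k)$.
\end{corollary}

Classically every permutation of the parameters gives a conjugate circle. So a general Aloff--Wallach space has three pairwise non-isomorphic quantisations of this kind.

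Finally, we have kept $q$ fixed. Theorems \ref{invariant} and \ref{necessary} do not use that the two algebras have the same deformation parameter, so $D\sim D'$ is necessary for stable isomorphism also when the parameters differ. For $S=\emptyset$ it is then sufficient as well, because Giselsson's isomorphisms \cite{Gi1} are equivariant for the right action of $T$.

\end{document}
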